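\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Wild monodromy of cyclic covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\to\PP^1_K$ be a cyclic cover of degree $p$ with equidistant branch locus, over a complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field. The wild monodromy group of $C$ acts faithfully on the special fiber $Y$ of the stably marked model, and trivially on its original component. We prove that there is no other restriction. Every $p$-group of such automorphisms of $Y$ is the monodromy group of a cover with the same special fiber, defined over an absolutely tamely ramified field.

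We apply this to the question of Lehr and Matignon whether wild monodromy can be maximal in each type of degeneration. Every special fiber that occurs does so with maximal wild monodromy, and we give a formula for the largest order of the wild monodromy group in each type. It agrees with the bound given by all stable curves of that type when $p=2$. For every odd $p$ it can be smaller, by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, put $K_0=W(k)[1/p]$, and let $K$ be a finite extension of $K_0$ containing the $p$-th roots of unity. By a \emph{cover} over $K$ we mean a smooth projective curve $C\to\PP^1_K$ with an equation
\begin{equation}\label{cover}
Z^p=f(X)=b_0\prod_{i=1}^m(X-b_i)^{n_i}.
\end{equation}
Here $b_0$ is a unit of $\OO_K$, the elements $b_1,\dots,b_m\in\OO_K$ have distinct residues, and the $n_i$ and their sum are prime to $p$. These are the $p$-cyclic covers whose branch locus is rational and \emph{equidistant}. The genus is $(p-1)(m-1)/2$, and we assume that it is at least $2$.

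There is a smallest extension $K'/K$ over which $C$ has stable reduction. It is Galois, its group is the \emph{monodromy group} of $C$, and the Sylow $p$-subgroup is the \emph{wild monodromy group}. Over $K'$ the curve $C$, marked by its $m+1$ ramification points, has a stably marked model. We call its special fiber $Y$ the \emph{reduction} of $C$. The marked points all lie on one component, the \emph{original} one. Let $\Aut^\#(Y)$ be the group of $k$-automorphisms of $Y$ that are trivial on this component. The Galois action gives an injection
\begin{equation}\label{inj}
\Gal(K'/K)\hookrightarrow\Aut^\#(Y).
\end{equation}
The cover has \emph{maximal wild monodromy} if the image contains a Sylow $p$-subgroup. We refer to \cite[Section 2]{LM} for these facts and definitions.

\subsection{Maximal monodromy}
The dual graph of $Y$ is a rooted tree. This tree, with the genera of the components, is the \emph{type of degeneration} of $C$. Each type gives a bound on the order of a $p$-subgroup of $\Aut^\#(Y)$. The problem list of the 2004 Leiden workshop asks, in connection with the work of Lehr and Matignon, whether for a given type the wild monodromy group can attain this bound (\cite[Question 6.17]{Leiden}; see also the introduction and Remark 5.4 of \cite{LM}).

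Positive answers were known for special types. Lehr and Matignon announced examples with potentially good reduction and $m=1+p^s$, and examples for the three types of genus $2$ with $p=2$ \cite[Examples 5.5 and 5.6]{LM}. Chr\'etien and Matignon treated these cases in full, and computed ramification filtrations and Swan conductors \cite{CM}. Chr\'etien extended the good reduction case to further Artin--Schreier curves with large automorphism groups \cite{Ch}. In these papers one starts from a well-chosen equation and determines its monodromy extension.

\subsection{Prescribed Galois actions}
We start instead from the special fiber and the group, and construct the equation.

\begin{thm}\label{main}
Let $Y$ be the reduction of a cover, and let $G$ be any $p$-subgroup of $\Aut^\#(Y)$. Then there are a finite tamely ramified extension $K/K_0$ and a cover over $K$ with reduction $Y$, such that the image of \eqref{inj} is $G$.

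Moreover, if $L/k((t))$ is any Galois extension with group $G$, the cover can be chosen so that $K'/K$ and $L/k((t))$ define the same ramification filtration on $G$.
\end{thm}

In particular, every curve that is the reduction of a cover is the reduction of a cover with maximal wild monodromy.

\subsection{Types of degeneration}
The bound attached to a type can be formed in two ways. One may use only the curves that are reductions of covers. Then Theorem \ref{main} shows that the bound is always attained. Or one may use all trees of rational and Artin--Schreier curves of the given shape (Definition \ref{type}). For a type $\tau$ this gives a number $b(\tau)$, and the answer now depends on $p$.

\begin{thm}\label{answer}
If $p=2$, every type $\tau$ occurs for a cover whose wild monodromy group has order $b(\tau)$.

If $p$ is odd, then for every $N$ there is a type $\tau$ that occurs, but for which every cover, over every $K$, has wild monodromy group of order less than $b(\tau)/N$.
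\end{thm}

More precisely, Theorem \ref{formula} gives the largest order of the wild monodromy group for every type and every $p$. The only obstruction to reaching $b(\tau)$ is the exactness of certain differential forms on the affine line.

\subsection{Method}
In Section \ref{red} we recall the description of $Y$ by logarithmic and exact differential forms. This is due to Raynaud, Green--Matignon and Henrio \cite{Ra,GM,He}. Realization theorems for such degeneration data, without prescribed monodromy, are found in \cite{He,Sa}.

In Section \ref{charp} we work over $k((t))$, and build Artin--Schreier equations with a prescribed Galois action by induction from the leaves of the tree. At a leaf we twist a constant curve, which is a standard device. At an inner vertex we solve an interpolation problem whose nodes are allowed to move. Its solution is locally unique, and therefore Galois invariant.

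In Section \ref{lift} we pass to characteristic zero. We use the principle of Krasner and Deligne that $k((t))$ is a limit of highly ramified $p$-adic fields \cite{De}, and one more interpolation on the original component. Section \ref{types} contains the applications to types.

\section{Reductions of covers}\label{red}

\subsection{}
We first fix the combinatorial language.

\begin{dfn}\label{type}
A \emph{type} is a finite tree with root $o$, in which every vertex $v\neq o$ is either a \emph{leaf} or has at least two children, together with an integer $m_v\geq2$ prime to $p$ for each leaf. The vertices other than the root and the leaves are called \emph{inner}. For inner $v$ and for $v=o$ we define $m_v$ by
\[
m_v-1=\sum_{w\text{ child of }v}(m_w-1).
\]
We put $m=m_o$, and require $(p-1)(m-1)/2\geq 2$.

A \emph{curve of type $\tau$} is a projective nodal curve $Y=\bigcup Y_v$ with dual graph $\tau$, as follows. The component $Y_o$ is rational and carries $m+1$ marked smooth points. The inner components are rational. For a leaf $v$, the component $Y_v$ is the smooth completion of $z^p-z=P_v(x)$ with $\deg P_v=m_v$, attached at its point at infinity.

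We let $b(\tau)$ be the largest order of a $p$-subgroup of $\Aut^\#(Y)$, as $Y$ runs over the curves of type $\tau$.
\end{dfn}

We write $u\geq v$ if $u$ is $v$ or a descendant of $v$. The genera of the $Y_u$ with $u\geq v$ add up to $(p-1)(m_v-1)/2$.

\begin{dfn}\label{adm}
A curve $Y$ of type $\tau$ is \emph{admissible} if each function field $k(Y_v)$ has generators $x_v,z_v$ with the properties below. We require that $Y_v$ meets its parent at $x_v=\infty$, and denote by $c_w\in k$ the value of $x_v$ at the point where a child $Y_w$ is attached.
\begin{enumerate}
\item At the root, $z_o^p=\bar f(x_o)$, where $\bar f=\prod_{i=1}^m(x-\bar b_i)^{n_i}$ with distinct $\bar b_i$ and with $n_i$ as in \eqref{cover}. The marked points lie over the $\bar b_i$ and $\infty$, and the divisor of zeros of $d\bar f/\bar f$ is $\sum_w(m_w-1)[c_w]$.
\item At an inner vertex, $z_v^p=P_v(x_v)$, where $\deg P_v=m_v$ and $P_v'$ is a nonzero constant times $\prod_w(x-c_w)^{m_w-1}$.
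\item At a leaf, $z_v^p-z_v=P_v(x_v)$ with $\deg P_v=m_v$.
\end{enumerate}
In (1) and (2), $w$ runs over the children of the vertex.
\end{dfn}

Note that $m_v$ is then prime to $p$ for every $v\neq o$. At an inner vertex we have $k(Y_v)=k(x_v^{1/p})$, and condition (2) says that $\prod_w(x-c_w)^{m_w-1}dx$ is exact.

\subsection{}
The following proposition is known (cf.\ \cite{GM,He,Sa}). We include the argument for the form in which we need it.

\begin{prop}\label{necessary}
The reduction of a cover is an admissible curve.
\end{prop}

\begin{proof}
We may enlarge $K$. Let $\CC$ be the stably marked model. The dual graph of $Y=\CC_k$ is a tree, whose leaves are exactly the components of positive genus \cite[Proposition 2.6 and Theorem 5.1]{LM}. The quotient of $\CC$ by $\ZZ/p$ is a semi-stable model of $\PP^1$ \cite[Appendice]{Ra}. Hence each $v\neq o$ determines a closed disc without branch points, and the descendants of $v$ lie over smaller discs.

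We use the classification of $\mu_p$-torsors over a closed disc (\cite[III, Proposition 1.1]{GM}, \cite[Section 1]{He}). After a finite extension, such a torsor is either trivial, or its normalized model has as special fiber an integral curve $z^p-z=P(x)$ or $z^p=P(x)$, with $P\in k[x]$. The torsor attached to $v$ is not trivial, since there is a leaf $u\geq v$.

Let $\CC_v$ be the normalization in $C$ of the smooth model of $\PP^1$ given by $v$, and let $\kappa:\CC\to\CC_v$ be the contraction. For $v=o$, the special fiber of $\CC_v$ away from the branch points is $z^p=\bar f(x)$. The kernel and the cokernel of a uniformizer on the finite length module $R^1\kappa_*\OO_\CC$ are
\[
\kappa_*\OO_Y/\OO_{\CC_{v,k}}\qquad\text{and}\qquad R^1\kappa_*\OO_Y,
\]
so these have the same length at each point. Thus at a unibranch point of $\CC_{v,k}$ the $\delta$-invariant is the sum of the genera of the components contracted to that point.

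In the Artin--Schreier case the affine curve is smooth, so $v$ is a leaf. Otherwise $Y_v$ is rational. If $P'$ has order $n-1$ at $c$, then $p\nmid n$, and the singularity of $z^p=P(x)$ over $c$ is formally $z^p=y^n$. Its $\delta$-invariant is $(p-1)(n-1)/2$. Hence the children are attached exactly at the zeros of $P'$, and the zero at $c_w$ has order $m_w-1$. The same argument applies to $\bar f$. Finally, for $v\ne o$, we make $\deg P$ prime to $p$ by adding a polynomial in $x$ to $z$.
\end{proof}

\subsection{}
Conversely, a reduction can be recognized from local equations.

\begin{lemma}\label{recognize}
Let $Y$ be admissible, and let $C$ be a cover \eqref{cover} over $K$ such that $f$ reduces to $\bar f$. Put $X_o=X$. Suppose that for each $v\neq o$ we are given $X_v\in K[X]$ of degree one and $Z_v\in K(C)$, such that:
\begin{enumerate}
\item if $w$ is a child of $v$, then $X_v=a+rX_w$, where $a\in\OO_K$ reduces to $c_w$ and $|r|<1$;
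\item $\Psi_v(X_v,Z_v)=0$ for some $\Psi_v\in\OO_K[x,z]$ which is monic of degree $p$ in $z$ and reduces to the equation of $Y_v$ in Definition \ref{adm}.
\end{enumerate}
Then $C$ has a stably marked model over $\OO_K$ with special fiber $Y$, and $X_v,Z_v$ reduce to $x_v,z_v$ on $Y_v$.
\end{lemma}

\begin{proof}
By (1), the coordinates $X_v$ define a semi-stable model of $\PP^1$ with the same dual graph as $Y$. Let $\CC$ be its normalization in $C$. The equation of $Y_v$ is irreducible of degree $p$ over $k(x)$. So exactly one component of $\CC_k$ lies over the component $v$. It has multiplicity one and function field $k(Y_v)$. As $\CC$ is normal, $\CC_k$ is reduced.

The arithmetic genus of the connected curve $\CC_k$ is $(p-1)(m-1)/2$, which is the sum of the genera of the $Y_v$. Its Jacobian therefore has neither a toric nor a unipotent part. By \cite[Section 9.2]{BLR}, the curve is obtained by gluing the $Y_v$ transversally, without creating cycles. In particular its components are smooth. Two of them can meet only above a node of the model of $\PP^1$, and there each has a single point. By connectedness, $\CC_k=Y$. The ramification points specialize to the marked points, and the marked curve $Y$ is stable.
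\end{proof}

\subsection{}
Let $Y$ be admissible and let $G\subseteq\Aut^\#(Y)$ be a $p$-group. It acts on functions by $\sigma h=h\circ\sigma^{-1}$. We write $G_v$ for the stabilizer of a vertex $v$.

\begin{lemma}\label{coords}
The generators in Definition \ref{adm} can be chosen so that, for all $\sigma\in G$ and $v\neq o$,
\begin{equation}\label{action}
\sigma x_v=x_{\sigma v}+c_{\sigma,v},\qquad \sigma z_v=z_{\sigma v}+q_{\sigma,v}(x_{\sigma v}),
\end{equation}
with $c_{\sigma,v}\in k$ and $q_{\sigma,v}\in k[x]$ of degree less than $m_v/p$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{action} for $\sigma\in G_v$. We can then keep the generators at one vertex in each orbit, and transport them to the others by coset representatives. We omit the index $v$ from $x$, $z$ and $P$.

Let $v$ be inner. Then $\sigma$ has $p$-power order and fixes $\infty$, so it translates $x^{1/p}$, and $\sigma x=x+c$. It permutes the children and preserves the $m_w$, so $P'(x+c)=P'(x)$. Thus $P(x+c)-P(x)=q^p$ with $\deg q<m_v/p$, and $\sigma z=z+q(x)$.

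Let $v$ be a leaf. The functions regular away from $\infty$ have the basis $x^iz^j$, with $i\geq0$ and $0\leq j<p$. The pole orders $pi+m_vj$ are distinct. Since $\sigma$ has $p$-power order, it changes each function by one with a smaller pole. For $m_v>p$ this is the assertion. For $m_v<p$ it gives $\sigma z=z+c$ and $\sigma x=x+r(z)$. Then $P(x+r(z))-P(x)$ is constant. Now $1,x,\dots,x^{m_v-1}$ are independent over $k(z)$, and the coefficient of $x^{m_v-1}$ shows that $r=0$.
\end{proof}

\section{Artin--Schreier equations with prescribed Galois action}\label{charp}

\subsection{}
Throughout this section and the next, we fix an admissible curve $Y$, a $p$-group $G\subseteq\Aut^\#(Y)$, generators as in Lemma \ref{coords}, and a Galois extension $L/k((t))$ with group $G$. Such an extension exists, because the maximal pro-$p$ quotient of the absolute Galois group of $k((t))$ is free of infinite rank \cite[II.2.2]{Se}. We let $G$ act on $L[T,z]$ through the coefficients. Put $D=\prod_{v\neq o}m_v$, an integer prime to $p$.

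\begin{dfn}\label{atlas}
Let $v\neq o$ and $F\in L[T]$. A \emph{$v$-atlas} for $F$ consists of elements
\[
X_u\in L[T]\text{ of degree one},\qquad Z_u\in\delta_uz+L[T]\qquad(u\geq v),
\]
where $\delta_u=1$ if $u$ is a leaf and $\delta_u$ is a positive power of $t$ otherwise, subject to the following conditions.
\begin{enumerate}
\item[(A1)] If $w$ is a child of $u$, then $X_u=a+rX_w$, where $a\in\OO_L$ reduces to $c_w$ and $|r|<1$.
\item[(A2)] There is a polynomial $\widetilde P_u\in\OO_L[x]$ with reduction $P_u$ such that
\[
\delta_u^p\bigl(z^p-z-F(T)\bigr)=Z_u^p-\delta_u^{p-1}Z_u-\widetilde P_u(X_u).
\]
\item[(A3)] For $\sigma\in G_v$, both $\sigma X_u$ and $\sigma Z_u-Z_{\sigma u}$ are polynomials in $X_{\sigma u}$ with coefficients in $\OO_L$. These polynomials reduce to $x+c_{\sigma,u}$ and $q_{\sigma,u}(x)$ respectively.
\end{enumerate}
\end{dfn}

An atlas for $F$ is also an atlas for $F+\varepsilon$, if $\varepsilon$ has bounded degree and sufficiently small coefficients. Indeed, the only effect is to add $\delta_u^p\varepsilon$ to $\widetilde P_u(X_u)$.

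\subsection{}
The main step of the paper is the following.

\begin{prop}\label{key}
For every $v\neq o$ there is a $G_v$-invariant polynomial $F_v\in L[T]$ of degree $m_v$, with leading coefficient in $k^\times t^{D\ZZ}$, which has a $v$-atlas.
\end{prop}

\begin{proof}
We use induction, starting from the leaves. Write $P=P_v$, and for $\sigma\in G_v$ write $c_\sigma=c_{\sigma,v}$ and $q_\sigma=q_{\sigma,v}$.

\smallskip
\emph{Step 1: twisting.} By Lemma \ref{coords}, the formulas $\sigma\xi=\xi+c_\sigma$ and $\sigma\eta=\eta+q_\sigma(\xi)$ define a semilinear action of $G_v$ on the polynomial ring $L[\xi,\eta]$. Taking invariants is exact on semilinear representations, by Hilbert's Theorem 90. We therefore find invariant elements
\[
T=\xi+a\quad(a\in L),\qquad \eta+U\quad(U\in L[\xi],\ \deg U<m_v/p).
\]
We identify $L[\xi]$ with $L[T]$, which is compatible with the actions. In this ring,
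\begin{equation}\label{U}
\sigma U=U-q_\sigma(\xi).
\end{equation}

\smallskip
\emph{Step 2: leaves.} If $v$ is a leaf, then $P(\xi+c_\sigma)-P(\xi)=q_\sigma^p-q_\sigma$. By \eqref{U}, the polynomial $F_v=P(\xi)+U^p-U$ is invariant. It has the same degree and leading coefficient as $P$, and $X_v=\xi$, $Z_v=z-U$ is an atlas.

\smallskip
\emph{Step 3: an \'etale map.} From now on $v$ is inner, and $w$ runs over its children. In this case $P(\xi+c_\sigma)-P(\xi)=q_\sigma^p$, so
\[
Q=P(\xi)+U^p
\]
is invariant. We regard $Q$ as a polynomial in $\xi$. Since $P'$ has order $m_w-1$ at $c_w$, we have
\[
Q(c_w+y)\equiv H_w(y)^p+\gamma_wy^{m_w}\pmod{y^{m_w+1}},
\]
with unique $\gamma_w\in k^\times$ and $H_w\in L[y]$ of degree less than $m_w/p$.

Consider the polynomial map
\begin{align*}
J:\ \{R\in L[\xi]:\deg R<m_v-1\}\times\prod_wL&\longrightarrow\prod_wL[y]/(y^{m_w}),\\
(R,(a_w))&\longmapsto\bigl((Q+R)(a_w+y)\bigr)_w.
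\end{align*}
Both sides have dimension $\sum_wm_w$. The differential at $s_0=(0,(c_w))$ is
\[
(R,(\alpha_w))\longmapsto\bigl(R(c_w+y)+\alpha_wP'(c_w+y)\bigr)_w.
\]
If $(R,(\alpha_w))$ is in the kernel, then $R$ is divisible by $\prod_w(\xi-c_w)^{m_w-1}$, which has degree $m_v-1$. So $R=0$, and then every $\alpha_w=0$. By the inverse function theorem over $L$, the map $J$ is a homeomorphism from a neighborhood of $s_0$ onto a neighborhood of $J(s_0)=(H_w^p)_w$.

The group $G_v$ acts continuously on both sides. On the source, $\sigma$ sends $(R,(a_w))$ to $(\sigma R,(a'_w))$, where $\sigma(\xi-a_w)=\xi-a'_{\sigma w}$. On the target, it acts on the coefficients and sends the factor $w$ to the factor $\sigma w$. The map $J$ is equivariant and $s_0$ is fixed. In particular $\sigma H_w=H_{\sigma w}$, and the invariance of $Q$ also gives $\gamma_{\sigma w}=\gamma_w$. By local injectivity, the local inverse of $J$ sends fixed points near $J(s_0)$ to fixed points.

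\smallskip
\emph{Step 4: interpolation.} For one child $w$ in each $G_v$-orbit, choose $F_w$ and a $w$-atlas by induction. For the other children put $F_{\sigma w}=\sigma F_w$. This is well defined, because $F_w$ is $G_w$-invariant.

We also transport the atlases. For $\sigma$ in a set of representatives of $G_v/G_w$ containing $1$, and for $u\geq w$, put
\[
X_{\sigma u}=\sigma X_u-c_{\sigma,u},\qquad Z_{\sigma u}=\sigma Z_u-q_{\sigma,u}(X_{\sigma u}).
\]
This is a $\sigma w$-atlas for $F_{\sigma w}$. Since the substitutions \eqref{action} come from a group action, the relations in (A3) now hold for all $\sigma\in G_v$ and all $u>v$.

Let $\ell_w$ be the leading coefficient of $F_w$. Take $\delta=t^d$, where $d$ is a large multiple of $D$. Choose $\rho_w\in k((t))$, depending only on the orbit of $w$, with
\[
\rho_w^{m_w}=\delta^p\ell_w/\gamma_w.
\]
This is possible because the right side lies in $k^\times t^{D\ZZ}$. As $d\to\infty$, we have $\rho_w\to0$, and $\delta^p\rho_w^{-i}\to0$ for $i<m_w$. So the point
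\[
\bigl(H_w(y)^p-\delta^{p-1}H_w(y)+\delta^pF_w(y/\rho_w)\ \bmod y^{m_w}\bigr)_w
\]
tends to $J(s_0)$. It is fixed by $G_v$. By Step 3, for large $d$ it equals $J(R,(a_w))$ for a fixed point $(R,(a_w))$ that tends to $s_0$. Define
\[
F_v=\delta^{-p}(Q+R).
\]
This polynomial is invariant, has degree $m_v$, and has leading coefficient in $k^\times t^{D\ZZ}$.

\smallskip
\emph{Step 5: the atlas.} At the vertex $v$, put $\delta_v=\delta$, $X_v=\xi$ and $Z_v=\delta z-U$. Then the identity in (A2) holds with $\widetilde P_v=P+\delta^{p-1}U+R$, which is integral with reduction $P$ for large $d$. Condition (A3) at $v$ follows from \eqref{U}.

For a child $w$, introduce the new variables
\[
T^{(w)}=(\xi-a_w)/\rho_w,\qquad z^{(w)}=z-\delta^{-1}H_w(\xi-a_w).
\]
They satisfy $\sigma T^{(w)}=T^{(\sigma w)}$ and $\sigma z^{(w)}=z^{(\sigma w)}$. Write $(Q+R)(a_w+y)=\sum_ie_{w,i}y^i$. The terms with $i<m_w$ were prescribed in Step 4, and this gives
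\[
z^p-z-F_v(T)=(z^{(w)})^p-z^{(w)}-(F_w+\varepsilon_w)(T^{(w)}),
\]
where
\[
\varepsilon_w(T)=\ell_w\Bigl(\frac{e_{w,m_w}}{\gamma_w}-1\Bigr)T^{m_w}+\frac{\ell_w}{\gamma_w}\sum_{i>m_w}e_{w,i}\,\rho_w^{\,i-m_w}T^i .
\]
As $d\to\infty$, the $e_{w,i}$ remain bounded and $e_{w,m_w}\to\gamma_w$. Thus $\varepsilon_w\to0$. The atlas for $F_w$ does not depend on $d$, so it is an atlas for $F_w+\varepsilon_w$ when $d$ is large.

Substitute $(T^{(w)},z^{(w)})$ for $(T,z)$ in this atlas. We obtain elements $X_u,Z_u$ for all $u>v$, satisfying (A1), (A2) and (A3) for $F_v$. Condition (A1) for $u=v$ holds for large $d$, because $\xi=a_w+\rho_wT^{(w)}$ with $a_w\to c_w$ and $\rho_w\to0$.
\end{proof}

\section{Lifting to characteristic zero}\label{lift}

\subsection{}\label{limits}
Choose $\lambda$ with $\lambda^{p-1}=-p$. Let $e$ run over the multiples of $D$ that are prime to $p$, and put
\[
K_e=K_0(\pi),\qquad\pi^e=\lambda .
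\]
This field is tamely ramified over $K_0$ and contains the $p$-th roots of unity. Sending $\pi$ to $t$ gives an isomorphism $\OO_{K_e}/(\pi^e)\cong k[t]/(t^e)$. We need the following elementary case of \cite{De}.

\begin{lemma}\label{close}
There is a constant $d_0$ such that, for all large $e$, there are a Galois extension $L_e/K_e$ with group $G$ and a $G$-equivariant isomorphism
\[
\OO_{L_e}/(\pi^{e-d_0})\cong\OO_L/(t^{e-d_0})
\]
compatible with the one above. The extensions $L_e/K_e$ and $L/k((t))$ define the same ramification filtration on $G$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $L$, and let $A$ be its Eisenstein polynomial over $k[[t]]$. Lift $A$ modulo $t^e$ to an Eisenstein polynomial $A_e$ over $\OO_{K_e}$, and let $L_e$ be generated by a root. Then $\OO_{L_e}/(\pi^e)\cong\OO_L/(t^e)$.

Choose $d_0$ such that $A'(\varpi)$ divides $t^{d_0}$. For $e>2d_0$, Newton's lemma gives for each $\sigma\in G$ a root of $A_e$ in $L_e$ that corresponds to $\sigma\varpi$ modulo $t^{e-d_0}$. For large $e$ the $\sigma\varpi$ are distinct modulo $t^{e-d_0}$. Hence $L_e/K_e$ is Galois, and its group acts faithfully on the truncated ring with the same image as $G$. The valuations of the elements $\sigma\varpi-\varpi$ can be read off in that ring.
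\end{proof}

We say that a sequence $s_e\in L_e$ \emph{converges} to $s\in L$, and write $s_e\to s$, if the following holds. There are an integer $B$ and integers $N_e\leq e-d_0$ tending to infinity such that, for large $e$, the elements $\pi^Bs_e$ and $t^Bs$ are integral and correspond modulo $\pi^{N_e}$ and $t^{N_e}$. These rules are immediate from the definition.
\begin{itemize}
\item Limits are compatible with sums, products and the action of $G$, and with inverses when the limit is nonzero.
\item Every $s\in L$ is a limit. If $s\in k((t))$, one can take $s_e\in K_e$.
\item We have $\pi\to t$ and $\lambda\to0$, and an element of $W(k)$ converges to its residue.
\item If $s\in\OO_L$, then for large $e$ the element $s_e$ is integral and has the same residue as $s$. If $s\neq0$, then for large $e$ it has the same valuation as $s$, where $\pi$ and $t$ have valuation $1$.
\end{itemize}
For polynomials of bounded degree, convergence is meant coefficientwise. We usually suppress the index $e$.

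\subsection{}
By Proposition \ref{necessary} and Lemma \ref{close}, the next statement implies Theorem \ref{main}.

\begin{thm}\label{realize}
For all large $e$ there is a cover over $K_e$ with reduction $Y$ and monodromy extension $L_e$, such that $\Gal(L_e/K_e)=G$ acts on $Y$ in the given way.
\end{thm}

\begin{proof}
Let $w$ run over the children of the root. Since $G$ is trivial on $Y_o$, we have $G_w=G$. Proposition \ref{key} gives $F_w\in k((t))[T]$ with a $w$-atlas. Choose $\widehat F_w\in K_e[T]$ of degree $m_w$ with $\widehat F_w\to F_w$, and let $\ell_w$ be its leading coefficient.

\smallskip
\emph{Step 1: the equation.} As $\bar f'$ has order $m_w-1$ at $c_w$, we can write
\[
\bar f(c_w+y)\equiv\bar h_w(y)^p+\bar\gamma_wy^{m_w}\pmod{y^{m_w+1}},
\]
with $\deg\bar h_w<m_w/p$ and $\bar h_w(0)\bar\gamma_w\neq0$. Lift $\bar h_w$ and $\bar\gamma_w$ to $h_w\in W(k)[y]$, of the same degree, and $\gamma_w\in W(k)$. Put $\theta_w=h_w(0)$. For large $e$ there is $\rho_w\in K_e$ with
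\[
\rho_w^{m_w}=(\lambda\theta_w)^p\ell_w/\gamma_w ,
\]
since the valuation of the right side is divisible by $D$, and units are $m_w$-th powers. We have $\rho_w\to0$, and $\lambda^p\rho_w^{-i}\to0$ for $i<m_w$.

We look for $f=b_0\prod_i(X-b_i)^{n_i}$ and elements $a_w$, all over $\OO_{K_e}$, such that
\begin{equation}\label{jets}
f(a_w+y)\equiv h_w(y)^p+(\lambda\theta_w)^p\,\widehat F_w(y/\rho_w)\pmod{y^{m_w}}\quad\text{for all }w.
\end{equation}
The left sides define a polynomial map in $(b_0,(b_i),(a_w))$ with integer coefficients. The right sides converge to its value at the $k$-point $(1,(\bar b_i),(c_w))$.

We claim that the differential at this point is surjective. The $n_i$ are prime to $p$, so varying $b_0,\dots,b_m$ produces all polynomials
\[
\bar f\cdot S\Big/\prod_i(x-\bar b_i),\qquad\deg S\leq m .
\]
Since $\sum_w(m_w-1)=m-1$, these surject onto $\prod_wk[y]/(y^{m_w-1})$ by the Chinese remainder theorem. Varying $a_w$ adds a multiple of $\bar f'(c_w+y)$ in the factor $w$, which supplies the coefficient of $y^{m_w-1}$. This proves the claim.

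By Hensel's lemma, \eqref{jets} has a solution for large $e$, with $b_0\to1$, $b_i\to\bar b_i$ and $a_w\to c_w$. Let $C$ be the cover $Z^p=f(X)$ over $K_e$.

\smallskip
\emph{Step 2: the local equations.} Fix $w$, and define $T,z\in K_e[X,Z]$ by
\[
X=a_w+\rho_wT,\qquad Z=h_w(\rho_wT)+\lambda\theta_wz .
\]
The coefficients of $f(a_w+y)$ are integral, and that of $y^{m_w}$ converges to $\bar\gamma_w$. Also $\deg h_w^p<m_w$. As in Step 5 of Proposition \ref{key}, it follows from \eqref{jets} that
\[
\frac{f(a_w+\rho_wT)-h_w(\rho_wT)^p}{(\lambda\theta_w)^p}\ \to\ F_w(T).
\]
On the other hand,
\[
\frac{Z^p-h_w(\rho_wT)^p}{(\lambda\theta_w)^p}=z^p+\sum_{i=1}^{p-1}\binom pi\lambda^{i-p}\Bigl(\frac{h_w(\rho_wT)}{\theta_w}\Bigr)^{p-i}z^i .
\]
Here $p\lambda^{1-p}=-1$, and the terms of the sum with $i\geq2$ are divisible by $\lambda$. Consequently the polynomial $\Phi_w(T,z)=(Z^p-f)/(\lambda\theta_w)^p$, which is monic of degree $p$ in $z$, satisfies
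\begin{equation}\label{conv}
\Phi_w\ \to\ z^p-z-F_w(T).
\end{equation}

\smallskip
\emph{Step 3: the reduction.} For $u\geq w$, write $\delta_u=t^{d_u}$. Choose $\widehat X_u\in L_e[T]$ of degree one and $\widehat Z_u\in\pi^{d_u}z+L_e[T]$, converging to the elements $X_u$ and $Z_u$ of the atlas. There is a unique polynomial $\Psi_u$ over $L_e$ with
\[
\pi^{pd_u}\Phi_w(T,z)=\Psi_u(\widehat X_u,\widehat Z_u),
\]
and it is monic of degree $p$ in the second variable. The change of variables and its inverse both converge. So by \eqref{conv} and (A2),
\[
\Psi_u(x,z)\ \to\ z^p-\delta_u^{p-1}z-\widetilde P_u(x).
\]
For large $e$, therefore, $\Psi_u$ is integral and reduces to the equation of $Y_u$.

In the same way, (A1) gives condition (1) of Lemma \ref{recognize} below $w$. At the root that condition follows from $X=a_w+\rho_wT$. The lemma shows that $C$ has a stably marked model over $\OO_{L_e}$ with special fiber $Y$, and that $\widehat X_u,\widehat Z_u$ reduce to $x_u,z_u$.

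\smallskip
\emph{Step 4: the action.} The functions $T$ and $z$ are defined over $K_e$. For $\sigma\in G$, both $\sigma\widehat X_u$ and $\sigma\widehat Z_u-\widehat Z_{\sigma u}$ are polynomials in $\widehat X_{\sigma u}$, and these polynomials converge to the ones in (A3). So for large $e$ the Galois action on the components $Y_u$ with $u\neq o$ is given by \eqref{action}. On $Y_o$ it fixes $x_o$, and is therefore trivial. Hence it is the given action of $G$.

If the stably marked model is defined over an intermediate field $K'$, then $\Gal(L_e/K')$ acts trivially on $Y$. As $G$ acts faithfully, $L_e$ is the monodromy extension.
\end{proof}

Together with Proposition \ref{necessary}, this also shows that the reductions of covers are exactly the admissible curves. For trees with a single leaf we get the following.

\begin{cor}
Let $E$ be any curve $z^p-z=P(x)$ of genus at least $2$ over $k$, and let $G$ be a $p$-group of automorphisms of $E$ fixing the point at infinity. Then some cover over a tame extension of $K_0$ has potentially good reduction $E$ and monodromy group $G$.
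\end{cor}

\begin{proof}
We may assume that $m=\deg P$ is prime to $p$. Attach $E$ at $x=0$ to a root with $\bar f=1+x^m$. The resulting curve is admissible.
\end{proof}

\section{Maximal monodromy in a given type}\label{types}

\subsection{}
Let $s(n)$ be the largest order of a $p$-group of automorphisms fixing $\infty$ on a curve $z^p-z=P(x)$ with $\deg P=n$. These groups were studied in \cite[Theorem 1.1]{LMaut}; see also \cite[Remark 5.3]{LM}. One has $s(n)=p$ if $n\not\equiv1\pmod p$, and $s(1+p^r)=p^{2r+1}$ for $r\geq1$. For $p=2$ one has $s(7)=2$.

Let $v$ be an inner vertex of a type $\tau$. Sort its children $w$ into classes according to the isomorphism class of the weighted subtree $\{u\geq w\}$. Let $N_1,\dots,N_r$ be the sizes of the classes, and let $M_j$ be the value of $m_w$ on the $j$-th class. Let $\nu(v)$ be the largest integer such that $p^{\nu(v)}$ divides every $N_j$.

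\begin{dfn}\label{mu}
Suppose that $\tau$ is the type of a cover. We let $\mu(v)$ be the largest integer $\mu\leq\nu(v)$ for which there are squarefree, pairwise coprime polynomials $A_j\in k[y]$ of degrees $N_j/p^{\mu}$ such that
\[
\prod_jA_j(y)^{M_j-1}\,dy
\]
is exact.
\end{dfn}

By Proposition \ref{necessary} the condition holds for $\mu=0$, so $\mu(v)$ is defined.

\begin{thm}\label{formula}
For every type $\tau$,
\[
b(\tau)=\prod_{v\text{ leaf}}s(m_v)\prod_{v\text{ inner}}p^{\nu(v)}.
\]
If $\tau$ is the type of a cover, then the largest order of the wild monodromy group of a cover of type $\tau$ is
\[
\beta(\tau)=\prod_{v\text{ leaf}}s(m_v)\prod_{v\text{ inner}}p^{\mu(v)},
\]
and it is attained over a tame extension of $K_0$. In particular, $b(\tau)$ is attained if and only if $\mu(v)=\nu(v)$ for all inner vertices $v$.
\end{thm}

\begin{proof}
Let $v$ be inner. Consider a $p$-group of automorphisms of the subcurve $\bigcup_{u\geq v}Y_u$ that fixes $\infty\in Y_v$. It acts on $Y_v$ through a group $V$ of translations. The kernel embeds in a product of groups of the same kind, one for each child. Since $V$ acts freely on each class of children, $|V|\leq p^{\nu(v)}$.

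Conversely, let $V\subset k$ be a subgroup whose order divides every $N_j$. We can place each class of children on a union of cosets of $V$, and attach the same pointed curve at all points of a class. The resulting curve has a $p$-group of automorphisms which is an extension of $V$ by the product of chosen $p$-groups for the children. At the root, the group $\Aut^\#(Y)$ is just the product over the children. Induction gives the formula for $b(\tau)$.

We now repeat the argument for admissible curves. Admissibility is a separate condition at each vertex. If $|V|=p^\mu$, then $y=\prod_{c\in V}(x-c)$ defines the quotient of the affine line by $V$, and $dy$ is a nonzero constant times $dx$. The $V$-stable placements of the classes are the zero sets of polynomials $A_j(y)$, squarefree and pairwise coprime, of degrees $N_j/p^\mu$. A polynomial differential form is exact if and only if the Cartier operator kills it, and that operator commutes with separable pullback. So such a placement satisfies Definition \ref{adm}(2) if and only if the form in Definition \ref{mu} is exact.

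Hence $\beta(\tau)$ is the largest order of a $p$-subgroup of $\Aut^\#(Y)$ for admissible $Y$ of type $\tau$. We conclude by \eqref{inj}, Proposition \ref{necessary} and Theorem \ref{realize}.
\end{proof}

\subsection{The case $p=2$}
We prove the first part of Theorem \ref{answer}. Let $\tau$ be any type. All $m_v$ are odd. At an inner vertex, every form $\prod_jA_j^{M_j-1}dy$ is a square times $dy$, so it is exact. At the root, choose distinct points $c_w$ and put
\[
\bar f=1+x\prod_w(x-c_w)^{m_w-1}.
\]
Then $\bar f'=\prod_w(x-c_w)^{m_w-1}$, and $\bar f$ is squarefree of odd degree $m$. So there is an admissible curve of type $\tau$, and $\tau$ occurs by Theorem \ref{realize}. Moreover $\mu(v)=\nu(v)$ for all inner $v$, so $\beta(\tau)=b(\tau)$. \qed

\medskip
Table \ref{table} lists the values in genus $2$ and $3$. A type is written as the list of subtrees attached to the root. A number $m_v$ stands for a leaf, and a pair of parentheses for an inner vertex. The three values in genus $2$ are those of \cite{LM,CM}.

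\begin{table}[htb]\caption{Largest wild monodromy for $p=2$, in genus $2$ and $3$}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $5$ & $3,3$ & $(3,3)$\\
\hline
Order & $2^5$ & $2^6$ & $2^7$\\
\hline
\end{tabular}

\vspace{3mm}

\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type & $7$ & $3,5$ & $(3,5)$ & $3,3,3$ & $(3,3,3)$ & $3,(3,3)$ & $(3,(3,3))$\\
\hline
Order & $2$ & $2^8$ & $2^8$ & $2^9$ & $2^9$ & $2^{10}$ & $2^{10}$\\
\hline
\end{tabular}
\end{table}

\subsection{The case of odd $p$}
By Theorem \ref{formula}, the bound $b(\tau)$ is attained for every type that occurs and has no inner vertex. One inner vertex is enough for it to fail.

\begin{ex}\label{counter}
Let $p$ be odd. Let $\tau_0$ be the type whose root has a single child $v$, where the children of $v$ are $p$ leaves with $m_w=2$ and $p$ leaves with $m_w=2p-1$. Then $m=m_v=2p^2-p+1$ and $\nu(v)=1$.

This type occurs. Take $\bar f=1+x^m$ at the root, and put
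\[
A=x^p-x^2+1,\qquad B=x^p+x^2+1,\qquad P_v=xB^{2p-1}.
\]
The polynomials $A$ and $B$ are squarefree and coprime, and
\[
P_v'=(B-xB')B^{2p-2}=AB^{2p-2}.
\]
So there is an admissible curve of type $\tau_0$.

On the other hand $\mu(v)=0$. Otherwise some form $(y-a)(y-a')^{2p-2}dy$ would be exact. Dividing by the $p$-th power $(y-a')^{2p}$, we would find that $(y-a)(y-a')^{-2}dy$ is exact. But this form has residue $1$ at $a'$. We conclude that
\[
b(\tau_0)=p^{2p+1},\qquad\beta(\tau_0)=p^{2p}.
\]
For $p=3$ these covers have genus $15$.
\end{ex}

We can now prove the second part of Theorem \ref{answer}. Define $\tau_{n+1}$ from $\tau_n$ as follows. Its root has a single child $v$, and below $v$ there are $p$ copies of the subtree attached to the root of $\tau_n$. Let $M$ be the value of $m$ for $\tau_n$. Inductively $M\equiv1\pmod p$, so the forms $y^{M-1}dy$ and $(x^p-x)^{M-1}dx$ are exact. With $\bar f=1+x^m$ at the root, it follows that $\tau_{n+1}$ occurs and that $\mu(v)=\nu(v)=1$.

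The type $\tau_n$ contains $p^n$ copies of the inner vertex of Example \ref{counter}. Theorem \ref{formula} gives
\[
b(\tau_n)/\beta(\tau_n)=p^{p^n},
\]
which is unbounded. \qed

\subsection{Final remarks}
The ground field in Theorem \ref{main} is tame over $K_0$, as in the examples of \cite{LM}, but its degree depends on $Y$ and $L$. We have not tried to make it small. We have also kept the hypothesis of \cite{LM} that the branch locus is equidistant, and we make no claim about other branch loci.

For odd $p$, the integer $\mu(v)$ is determined by the solvability of an explicit system of polynomial equations and inequations over $k$. It would be interesting to have a closed formula for it in terms of the $N_j$ and $M_j$.

\end{document}
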